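\documentclass[12pt]{amsart}
\usepackage{a4wide,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Ho}{\mathcal{H}_{\mathfrak{o}}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\tp}{\operatorname{top}}

\title[Resonant connection problems]{Resonant connection problems for quantum affine KZ equations and elliptic affine Hecke algebras}
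\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The connection matrices of Cherednik's quantum affine KZ equations are known for principal series modules of the affine Hecke algebra with generic central character. We determine them for every finite dimensional module and for all complex multiplicity parameters. They are explicit elements of the elliptic affine Hecke algebra, acting on generalised weight spaces of the induced module of the double affine Hecke algebra. We show that this gives an equivalence between subquotients of quantum affine KZ systems and finite dimensional modules of the elliptic affine Hecke algebra.

For the boundary qKZ equations of the XXZ chain we locate the resonances at which logarithmic solutions appear, and we give an irreducibility criterion away from them.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

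\section{Introduction}

Cherednik \cite{C1,C2} showed that every module $V$ of an affine Hecke algebra carries a compatible system of difference equations, the quantum affine Knizhnik-Zamolodchikov (KZ) equations. Examples are the qKZ equations of the XXZ spin chain \cite{FR} and their analogues with reflecting boundaries. The Weyl group acts on the solutions, and it moves the chamber in which a solution is expanded as a power series. The connection problem asks for the matrices of this action on a basis of power series solutions.

The known answers assume generic parameters. For qKZ equations coming from quantum groups see \cite{FR,TV,AO}. For arbitrary root systems Stokman \cite{S2} treated minimal principal series modules, using series solutions that go back to \cite{vMS,vM}. In \cite[Thm.~3.15]{St} he extended the result to modules induced from the trivial character of a parabolic Hecke subalgebra. Galleas and Stokman \cite{GS} admit other characters in type $A$, and handle modules that split into such principal series. In \cite{St} the central character has to avoid five families of hypersurfaces. In particular it must be nonresonant, which means that no root takes an integral value on it, in a suitable normalisation. At resonances the series collide or become singular, and the connection coefficients have poles.

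In this paper we drop all these assumptions. The module $V$ is any finite dimensional module, the root datum is any of those in \cite{St}, and the multiplicity parameters are arbitrary complex numbers. As in \cite{St} we take $0<q<1$. There are three results.

Firstly, we find all power series solutions, logarithmic ones included, and show that they give a basis of the solution space (Theorem \ref{basis}). They are parametrised by those generalised weight spaces of the induced module $\wh V$ of the double affine Hecke algebra that lie deep in a Weyl chamber.

Secondly, we give one formula for the connection matrices that holds in all cases (Theorem \ref{connection}). It involves theta functions, evaluated on commuting matrices, and explicit elements of the double affine Hecke algebra.

Thirdly, we solve the inverse problem. The exponents and the connection matrices generate an action of the elliptic affine Hecke algebra of Ginzburg, Kapranov and Vasserot \cite{GKV}. The resulting module determines the system up to equivariant rational gauge transformations, and every finite dimensional module comes from a quotient of a quantum affine KZ system (Theorem \ref{RH}). One cannot omit the word quotient (Remark \ref{quotientsneeded}).

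We rely on two earlier results: the basic structure of the double affine Hecke algebra (Subsection \ref{notations}) and Stokman's connection formula for a variable central character (Theorem \ref{stokman}). Our model is the KZ functor of the degenerate double affine Hecke algebra, constructed by Varagnolo and Vasserot \cite{VV} following \cite{GGOR}. The idea of truncating a module to weight spaces far from the walls is taken from Liu's \cite{Liu} algebraic version of that functor. Localisation at weights goes back to Lusztig \cite{Lu}, and the classification of $q$-difference systems by connection data to Birkhoff, see \cite{Sa}. Gautam and Toledano Laredo \cite{GTL} use difference equations to pass from quantum loop algebras to elliptic quantum groups. For other links between double affine Hecke algebras and elliptic curves, and for the simple modules of the elliptic affine Hecke algebra, see \cite{BEG,ZZ}.

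In Section \ref{spin} we describe the consequences for the XXZ chain with two boundaries. Section \ref{general} contains the general theory, and its last subsection proves the statements of Section \ref{spin}.

\section{The connection problem for the boundary qKZ equations at resonance}\label{spin}

\subsection{The boundary qKZ equations}
Let $n\geq2$ and $\xi,\kappa,\zeta,\zeta',\upsilon,\upsilon'\in\C$. The affine Weyl group $W=W_0\ltimes\Z^n$ of type $C_n$ acts on $\C^n$. Its generator $s_i$ ($0<i<n$) interchanges $z_i$ and $z_{i+1}$, while $s_n$ sends $z_n$ to $-z_n$ and $s_0$ sends $z_1$ to $1-z_1$. The spin representation \cite{dGN,SV} on $V=(\C^2)^{\otimes n}$ is given, in tensor leg notation, by
\[
T_i=\begin{pmatrix}q^{-\kappa}&0&0&0\\0&0&1&0\\0&1&q^{-\kappa}-q^{\kappa}&0\\0&0&0&q^{-\kappa}\end{pmatrix}_{i,i+1}\qquad(0<i<n),
\]
\[
T_0=\begin{pmatrix}q^{-\zeta'}-q^{\zeta'}&q^{-\xi}\\ q^{\xi}&0\end{pmatrix}_1,\qquad
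T_n=\begin{pmatrix}0&1\\1&q^{-\zeta}-q^{\zeta}\end{pmatrix}_n.
\]
Put $k_0=q^{-\zeta'}$, $k_i=q^{-\kappa}$, $k_n=q^{-\zeta}$ and
\[
c_i(z)=\frac{1-q^{-2\kappa+z_i-z_{i+1}}}{1-q^{z_i-z_{i+1}}},\qquad
c_n(z)=\frac{(1-q^{-\zeta-\upsilon+z_n})(1+q^{-\zeta+\upsilon+z_n})}{1-q^{2z_n}}.
\]
Define $c_0$ as $c_n$ with $(\zeta,\upsilon,z_n)$ replaced by $(\zeta',\upsilon',\frac12-z_1)$. Then
\begin{equation}\label{nabla}
(\nabla(s_j)f)(z)=\Bigl(1+\frac{k_j(T_j-k_j)}{c_j(z)}\Bigr)f(s_jz)
\end{equation}
defines an action of $W$ on meromorphic $V$-valued functions. The \emph{boundary qKZ equations} say that $f$ is invariant under $\nabla(\Z^n)$. Their solutions form a vector space over the field $F$ of $\Z^n$-periodic meromorphic functions.

\subsection{Power series solutions}
Let $\rho_j=\zeta+\zeta'+2(n-j)\kappa$. A power series solution with exponent $\gamma\in\C^n$ is a solution with a convergent expansion
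\[
q^{(\gamma-\rho,z)}\sum_{\lambda\in\Z^n}\psi_\lambda(z)q^{(\lambda,z)}
\]
deep in the chamber $\Re z_1<\cdots<\Re z_n<0$, where the $\psi_\lambda$ are $V$-valued polynomials (see Definition \ref{pss} for the precise meaning). It is \emph{pure} if the $\psi_\lambda$ are constant. Otherwise it is logarithmic in the variables $q^{z_j}$. Write $\Sol^\gamma$ for the space of power series solutions with exponent $\gamma$. For $\epsilon\in\{\pm1\}^n$ define $\gamma^\epsilon\in\C^n$ by
\begin{equation}\label{spinweights}
\gamma^\epsilon_j=\epsilon_j(\xi-\kappa h_j)+(n-j)\kappa,\qquad h_j=\epsilon_1+\cdots+\epsilon_{j-1}.
\end{equation}
Call $\gamma$ and $\gamma'$ congruent if $q^{\gamma_j-\gamma'_j}\in q^{\Z}$ for all $j$. We also need
\[
(\wt t_1,\wt t_2,\wt t_3,\wt t_4)=(q^{\zeta+\zeta'},-q^{\zeta-\zeta'},q^{\frac12+\upsilon+\upsilon'},-q^{\frac12+\upsilon-\upsilon'}).
\]

\begin{thm}\label{spinbasis}
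\begin{enumerate}
\item For all parameter values, $\dim\Sol^\gamma$ is the number of $\epsilon$ for which $\gamma^\epsilon$ is congruent to $\gamma$. Bases of the spaces $\Sol^\gamma$, one for each congruence class, together form an $F$-basis of the solution space.
\item Suppose that $q^{2\kappa},\wt t_1^{\,2},\ldots,\wt t_4^{\,2}\notin q^{\Z}$. Then all power series solutions are pure if and only if
\begin{equation}\label{NR}
q^{2\xi-2\kappa h}\notin q^{\Z}\qquad\text{for all integers }h\text{ with }|h|<n.
\end{equation}
\end{enumerate}
\end{thm}

So when \eqref{NR} fails in (2), no basis of the kind constructed in \cite{St} exists.

\subsection{The connection problem}
Theorem \ref{connection} gives the connection matrices for all parameter values. We spell out the simplest resonant case. Let $\theta(u;q)=\prod_{r\geq0}(1-q^ru)(1-q^{r+1}/u)$, with several arguments denoting a product, and put
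\begin{equation}\label{bulk}
\nn^+=q^{(2\kappa-y)x}\frac{\theta(q^{2\kappa},q^{y-x};q)}{\theta(q^y,q^{2\kappa-x};q)},\qquad
\nn^-=q^{2\kappa(x-y)}\frac{\theta(q^{2\kappa-y},q^{-x};q)}{\theta(q^{2\kappa-x},q^{-y};q)}.
\end{equation}
These are the nontrivial entries of the dynamical $R$-matrix of \cite{St}. Both have a pole at $y=0$ if $q^{2\kappa}\notin q^{\Z}$.

\begin{prop}\label{spinblock}
Let $q^{2\kappa}\notin q^{\Z}$ and $0<i<n$. Suppose that $\gamma_i-\gamma_{i+1}\in\Z$ and $\dim\Sol^\gamma=2$. Then $\nabla(s_i)$ preserves $F\Sol^\gamma$, and in a suitable basis of $\Sol^\gamma$ its matrix is
\[
\begin{pmatrix}f&-2\partial_yf\\ g&f-2\partial_yg\end{pmatrix}\Big|_{x=z_i-z_{i+1},\ y=0},\qquad f=\nn^++\nn^-,\quad g=y\,\nn^-.
\]
\end{prop}

This applies for instance to $n=2$, $\xi=0$ and $\gamma=(\kappa,\kappa)$.

Call the boundary qKZ system \emph{irreducible} if $\C(q^{z_1},\ldots,q^{z_n})\otimes V$ has no proper nonzero $\nabla(W)$-stable subspace over $\C(q^{z_1},\ldots,q^{z_n})$.

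\begin{thm}\label{spinirr}
Suppose that $q^{2\kappa}\notin q^{\Z}$ and that \eqref{NR} holds. The boundary qKZ system is irreducible if and only if
\[
q^{\pm(\xi-\kappa h)}\notin\wt t_k\,q^{\Z}\qquad\text{for }1\leq k\leq4\text{ and }h\in\{1-n,3-n,\ldots,n-1\}.
\]
\end{thm}

This is the analogue, for the difference equations, of the irreducibility criterion of de Gier and Nichols \cite{dGN} for the spin representation itself. The proofs are in Subsection \ref{link}.

\section{The connection problem for quantum affine KZ equations}\label{general}

We first identify the elliptic affine Hecke algebra with a truncation of the double affine Hecke algebra. We then construct the power series solutions, and compute the connection matrices inside this truncation.

\subsection{Notations}\label{notations}
We use the initial data of \cite[\S3.1]{St}. Let $R_0$ be a reduced irreducible root system in a Euclidean space $E$, not necessarily spanning $E$. Its simple roots are $\alpha_1,\ldots,\alpha_n$, its Weyl group is $W_0$, and $w_0$ is the longest element. Put $Q_+=\Z_{\geq0}R_0^+$ and define $i^*$ by $\alpha_{i^*}=-w_0\alpha_i$. Take $\mu_\alpha=1$ for all $\alpha$, or $\mu_\alpha=|\alpha|^2/2$ for all $\alpha$. Put $q_\alpha=q^{\mu_\alpha}$, $\wt\alpha=\mu_\alpha\alpha^\vee$ and $\wt R_0=\{\wt\alpha\}$. Fix full lattices $\Lambda\supseteq R_0$ and $\wt\Lambda\supseteq\wt R_0$ that pair integrally with the coroots of $R_0$ and of $\wt R_0$ respectively.

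The affine root systems $R$ and $\wt R$ consist of the functions
\[
\alpha^{(r)}(z)=(\alpha,z)+r\mu_\alpha,\qquad\wt\alpha^{(r)}(\gamma)=(\wt\alpha,\gamma)+r\mu_\alpha\qquad(r\in\Z)
\]
on $E_\C$, with gradients $\alpha$ and $\wt\alpha$. Their extended affine Weyl groups are $W=W_0\ltimes\wt\Lambda$ and $\wt W=W_0\ltimes\Lambda$. The simple reflections are $s_j$ and $\wt s_j$ ($0\leq j\leq n$), with $\wt s_j=s_j$ for $j\geq1$, and $\tau(\lambda)$ is translation by $\lambda$. For $w\in\wt W$ let $\Inv(w)=\wt R^+\cap w^{-1}\wt R^-$.

A multiplicity function consists of $W$-invariant complex numbers $\kappa_a,\kappa_{2a}$ ($a\in R$), with $\kappa_{2a}=\kappa_a$ unless $(\Lambda,a^\vee)=2\Z$. The dual multiplicity function $\wt\kappa$ on $\wt R$ is obtained by interchanging $\kappa_{2\alpha}$ and $\kappa_{\alpha^{(1)}}$. Put
\[
c_a(z)=\frac{(1-q^{-\kappa_a-\kappa_{2a}+a(z)})(1+q^{-\kappa_a+\kappa_{2a}+a(z)})}{1-q^{2a(z)}},\qquad
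\rho=\frac12\sum_{\alpha\in R_0^+}(\kappa_\alpha+\kappa_{\alpha^{(1)}})\wt\alpha^\vee.
\]
The Askey-Wilson parameters of $\alpha\in R_0$ are
\[
(t_1,\ldots,t_4)=(q^{\kappa_\alpha+\kappa_{2\alpha}},-q^{\kappa_\alpha-\kappa_{2\alpha}},q_\alpha q^{\kappa_{\alpha^{(1)}}+\kappa_{2\alpha^{(1)}}},-q_\alpha q^{\kappa_{\alpha^{(1)}}-\kappa_{2\alpha^{(1)}}}).
\]
The dual objects are $\wt c_a(\gamma)$, $\wt\rho$ and $\wt t_k$. We write $P_a=(1-q^{2a})\wt c_a$ for the numerator of $\wt c_a$. A subscript $j$ refers to the $j$th simple affine root, and $k_j=q^{-\kappa_j}$, $\wt k_j=q^{-\wt\kappa_j}$.

Let $X^\lambda(z)=q^{(\lambda,z)}$ ($\lambda\in\Lambda$) and $\DD=\C(X)\rtimes W$. The extended affine Hecke algebra $H\subset\DD$ is generated by the length zero elements of $W$ and by $T_j=k_j+k_j^{-1}c_j(s_j-1)$. It contains the finite Hecke algebra $H_0$ and the commuting elements $Y^\nu$ ($\nu\in\wt\Lambda$), where $Y^\nu=T_{\tau(\nu)}$ for dominant $\nu$. The double affine Hecke algebra $\HH$ is generated by $H$ and $\C[X]$. We use two standard theorems, see \cite{Cb,Ha,SB}.
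\begin{enumerate}
\item Multiplication gives $H=H_0\otimes\C[Y]$, $\HH=\C[X]\otimes H$ and $\DD=\C(X)\otimes H$.
\item There is an anti-isomorphism from $\HH$ onto the double affine Hecke algebra of the dual data with $X^\lambda\mapsto Y^{-\lambda}$, $Y^\nu\mapsto X^{-\nu}$ and $T_i\mapsto T_i$ ($i\geq1$).
\end{enumerate}

We use (2) in the following form. View $Y^\nu$ as the function $\gamma\mapsto q^{-(\nu,\gamma)}$, and let $\wt\DD=\bigoplus_{w\in\wt W}S_w\C(Y)$ with $S_uS_w=S_{uw}$ and $fS_w=S_w(f\circ w)$. Then $\HH$ is the subalgebra of $\wt\DD$ generated by $\C[Y]$, by the $S_w$ with $w$ of length zero, and by
\[
\wt T_j=\wt k_j+\wt k_j^{-1}(S_{\wt s_j}-1)\wt c_j\qquad(0\leq j\leq n).
\]
The products $\wt T_w$ along reduced expressions form a basis of $\HH$ as a right $\C[Y]$-module, and $\wt T_{\tau(\lambda)}=X^\lambda$ for antidominant $\lambda$. With respect to the Bruhat order,
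\begin{equation}\label{triangular}
\wt T_w\in S_wd_w+\sum_{u<w}S_u\C(Y),\qquad d_w=\prod_{a\in\Inv(w)}q^{\wt\kappa_a}\wt c_a.
\end{equation}
We also recall that
\begin{equation}\label{divided}
\wt c_a\cdot(f\circ s_a-f)\in\C[Y]\qquad(f\in\C[Y],\ a\in\wt R).
\end{equation}

\begin{lem}\label{elements}
For $w\in\wt W$ and $a\in\wt R^+$ the following elements lie in $\HH$:
\[
I_w=S_w\prod_{b\in\Inv(w)}P_b,\qquad U_a=(S_{s_a}-1)u_a,\quad\text{where }u_a=\wt c_a\prod_{b\in\Inv(s_a)\setminus\{a\}}P_b.
\]
\end{lem}
\begin{proof}
We have $I_{\wt s_j}=\wt k_j(\wt T_j-\wt k_j)(1-q^{2\wt\alpha_j})+P_j\in\HH$, and $I_w$ is the product of such elements along a reduced expression.

Choose a reduced decomposition $s_a=w^{-1}\wt s_lw$. Then $wa=\wt\alpha_l$, and $\Inv(s_a)$ is the disjoint union of $\Inv(w)$, $\{a\}$ and $-s_a\Inv(w)$. With $P^\pm=\prod_{b\in\Inv(w)}P_{\pm b}$ we get
\[
I_{w^{-1}}\,\wt k_l(\wt T_l-\wt k_l)\,I_w=P^-(S_{s_a}-1)\wt c_aP^+=U_a+P^+\wt c_a\cdot(P^-\circ s_a-P^-).
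\]
The last term lies in $\C[Y]$ by \eqref{divided}.
\end{proof}

\subsection{Weight spaces}
Let $L=\{\ell\in E_\C\mid q^{(\nu,\ell)}=1\ \forall\nu\in\wt\Lambda\}$. This lattice is purely imaginary. Write $\gamma\equiv\gamma'$ if $\gamma-\gamma'\in L$. Let $\OO_\gamma$ be the ring of holomorphic germs on $E_\C/L$ at the image of $\gamma$, with maximal ideal $\mathfrak m_\gamma$ and fraction field $\mathcal K_\gamma$. For a $\C[Y]$-module $M$ let $M_\gamma$ be its generalised weight space at $\gamma$. Germs act on $M_\gamma$ through their Taylor expansions.

Put $\HH_\gamma=\HH\otimes_{\C[Y]}\OO_\gamma\subset\bigoplus_wS_w\mathcal K_\gamma$. Let $\HH_{\gamma',\gamma}$ consist of those elements of $\HH_\gamma$ that involve only $S_w$ with $w\gamma\equiv\gamma'$. For an $\HH$-module $M$ there is a natural action $\HH_\gamma\times M_\gamma\to M$.

\begin{lem}\label{local}
\begin{enumerate}
\item $\HH_\gamma=\bigoplus_{\gamma'\in E_\C/L}\HH_{\gamma',\gamma}$. The components in $\HH_{\gamma',\gamma}$ of the $\wt T_w$ with $w\gamma\equiv\gamma'$ form an $\OO_\gamma$-basis of $\HH_{\gamma',\gamma}$.
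\item $\HH_{\gamma'}\HH_{\gamma',\gamma}\subseteq\HH_\gamma$. If $h\in\HH_{\gamma',\gamma}$, $h'\in\HH_{\gamma'}$ and $m\in M_\gamma$, then $hm\in M_{\gamma'}$ and $(h'h)m=h'(hm)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $h=\sum S_wh_w\in\HH_\gamma$. Split its support into $\Sigma_1$, where $w\gamma\equiv\gamma'$, and the rest $\Sigma_2$. Choose $f\in\C[Y]$ with $f(\gamma')=1$ and $f(w\gamma)=0$ for $w\in\Sigma_2$. Left multiplication by $f$ multiplies $h_w$ by $f\circ w$. The two polynomials $\prod_{w\in\Sigma_k}(t-f\circ w)\in\OO_\gamma[t]$ have a unit as resultant. Hence the part of $h$ supported on $\Sigma_1$ is a right $\OO_\gamma$-linear combination of the elements $f^rh$, and it lies in $\HH_\gamma$. By \eqref{triangular} the stated components are unitriangular with respect to the basis $\{\wt T_w\}$.

(2) Put $N=\HH_{\gamma',\gamma}$. For a common denominator $d$, it is contained in the finitely generated module $N'=\bigoplus_{w\gamma\equiv\gamma'}S_wd^{-1}\OO_\gamma$, and $\mathfrak m_{\gamma'}^kN\subseteq N'\mathfrak m_\gamma^k$. Modulo $\mathfrak m_{\gamma'}^k$ every germ agrees with an element of $\C[Y]$. So $\OO_{\gamma'}N\subseteq\bigcap_k(N+N'\mathfrak m_\gamma^k)=N$ by Krull's theorem. The Artin-Rees lemma now gives $\mathfrak m_{\gamma'}^kN\subseteq N\mathfrak m_\gamma^{k-k_0}$ for some $k_0$. Thus $\mathfrak m_{\gamma'}^kh$ kills $m$ for large $k$, and the remaining assertions follow.
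\end{proof}

Let $\mathcal C$ be the category of finitely generated $\HH$-modules on which $\C[Y]$ acts locally finitely. For a finite dimensional $\C[Y]$-module $N$ put $\Delta(N)=\HH\otimes_{\C[Y]}N$. It is free of rank $\#W_0\cdot\dim N$ over $\C[X]$. By Lemma \ref{local} it lies in $\mathcal C$, and
\begin{equation}\label{count}
\dim\Delta(\C_\gamma)_{\gamma'}=\#\{w\in\wt W\mid w\gamma\equiv\gamma'\},
\end{equation}
where $\C_\gamma$ is the character at $\gamma$. Every object of $\mathcal C$ is a quotient of some $\Delta(N)$. Hence it is finitely generated over $\C[X]$, and $\mathcal C$ is closed under subquotients.

From now on $V$ is a finite dimensional $H$-module, and
\[
\wh V=\HH\otimes_HV=\C[X]\otimes V\in\mathcal C.
\]
For the minimal principal series module $V(\gamma)=H\otimes_{\C[Y]}\C_\gamma$, which we identify with $H_0$, this is $\Delta(\C_\gamma)$.

\subsection{The elliptic affine Hecke algebra}
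Fix a number $B$ larger than all $\mu_\alpha$ and all $|\Re(\wt\kappa_a\pm\wt\kappa_{2a})|$. Call $\gamma$ \emph{deep} if $\Re(\wt\alpha_i,\gamma)<-B$ for $1\leq i\leq n$. Call $a\in\wt R$ \emph{critical} for $\gamma$ if $|\Re a(\gamma)|\leq B$. If $a$ is not critical, then $P_a$ and $\wt c_a$ are units of $\OO_\gamma$. We write $\sim$ for equality up to a unit. Put
\[
\vartheta_{\wt\alpha}(\gamma)=\frac{\theta(\wt t_1q^{-y},\wt t_2q^{-y},\wt t_3q^{-y},\wt t_4q^{-y};q_\alpha^2)}{\theta(q^{-2y};q_\alpha^2)},\qquad y=(\wt\alpha,\gamma),
\]
and $\vartheta_j=\vartheta_{\wt\alpha_j}$ ($1\leq j\leq n$). Comparing zeros and poles, at every $\gamma$ we have
\begin{equation}\label{thetaproduct}
\vartheta_{\wt\alpha}\sim\prod\wt c_a,\quad\text{the product over the critical }a\text{ with gradient }\wt\alpha.
\end{equation}

\begin{lem}\label{deep}
Let $w=\tau(\lambda)\sigma$ with $\sigma\in W_0$, and suppose that $\gamma$ and $w\gamma$ are deep. A root that is critical for $\gamma$ lies in $\Inv(w)$ if and only if its gradient lies in $\Inv(\sigma)$. Consequently $d_w\sim\prod_{\wt\alpha\in\Inv(\sigma)}\vartheta_{\wt\alpha}$ at $\gamma$. If $\sigma=1$, then $S_{\tau(\lambda)}\in\HH_{\gamma+\lambda,\gamma}$, and it maps $M_\gamma$ isomorphically onto $M_{\gamma+\lambda}$.
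\end{lem}
\begin{proof}
If $a=\wt\alpha^{(r)}$ is critical and $\alpha>0$, then $r\mu_\alpha=\Re a(\gamma)-\Re(\wt\alpha,\gamma)>0$. So a critical root has the sign of its gradient. The same applies to $wa$, which is critical for $w\gamma$. This proves the first claim, and \eqref{thetaproduct} gives the second. If $\sigma=1$, then $I_w$ equals $S_w$ times a unit. The inverse map is $S_{\tau(-\lambda)}$.
\end{proof}

Consider the compact complex torus $\mathcal A=E_\C/(\Lambda+L)$, with its action of $W_0$. For $p\in\mathcal A$ let $\OO_p\subset\mathcal K_p$ be the holomorphic and meromorphic germs at $p$. By \eqref{thetaproduct}, $\vartheta_j$ defines an element of $\mathcal K_p$ up to a unit. For a $W_0$-orbit $\mathfrak o\subset\mathcal A$ put $\mathcal K_{\mathfrak o}=\bigoplus_{p\in\mathfrak o}\mathcal K_p$, with idempotents $e_p$. We denote the group elements of $\mathcal K_{\mathfrak o}\rtimes W_0$ by $S_\sigma$, and abbreviate $S_j=S_{s_j}$.

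\begin{defi}
The algebra $\Ho$ is the subalgebra of $\mathcal K_{\mathfrak o}\rtimes W_0$ generated by $\bigoplus_p\OO_p$ and the elements $(S_j-1)\vartheta_je_p$ for $1\leq j\leq n$ and $p\in\mathfrak o$. A finite dimensional module of the \emph{elliptic affine Hecke algebra} $\mathcal H$ is a finite direct sum of finite dimensional modules of the algebras $\Ho$.
\end{defi}

The $\Ho$ are the analytic stalks of a multiparameter form of the sheaf of algebras in \cite[\S4]{GKV}, defined here by rank one generators as in \cite{Ra}. We use nothing about them beyond the definition.

Choose for each $p\in\mathcal A$ a deep lift $\gamma_p\in E_\C$, so deep that $s_a\gamma_p$ is deep for every $a$ that is critical for $\gamma_p$. Identify $\OO_p$ with $\OO_{\gamma_p}$. Identify $S_\sigma e_p$ with $S_w$, where $w\in\wt W$ is the unique element of $\tau(\Lambda)\sigma$ with $w\gamma_p\equiv\gamma_{\sigma p}$. This respects products, so by Lemma \ref{local}
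\[
\HH_{\mathfrak o}:=\bigoplus_{p,p'\in\mathfrak o}\HH_{\gamma_{p'},\gamma_p}
\]
is a subalgebra of $\mathcal K_{\mathfrak o}\rtimes W_0$. For $M\in\mathcal C$ these algebras act on the finite dimensional space
\[
\K(M)=\bigoplus_{p\in\mathcal A}M_{\gamma_p}.
\]

Given $p$ and $j$, choose a root $a=a(p,j)$ with gradient $\wt\alpha_j$ and $|\Re a(\gamma_p)|\leq\mu_{\alpha_j}/2$. It is critical, hence positive. The element $U_a$ maps $M_{\gamma_p}$ into $M_{\gamma_p}+M_{s_a\gamma_p}$. Define a map $J$ from this sum to $\K(M)$ as follows. On $M_{\gamma_p}$ it is the identity. If $s_a\gamma_p\not\equiv\gamma_p$, then on $M_{s_a\gamma_p}$ it is the isomorphism $S_{\tau(\lambda)}$ onto $M_{\gamma_{s_jp}}$ of Lemma \ref{deep}.

\begin{prop}\label{truncation}
We have $\HH_{\mathfrak o}=\Ho$, so that $\K$ is an exact functor from $\mathcal C$ to finite dimensional $\mathcal H$-modules. For $a=a(p,j)$ we have $u_a\sim\vartheta_j$ at $\gamma_p$, and $(S_j-1)u_ae_p$ acts as $JU_a$.
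\end{prop}
\begin{proof}
Write $\gamma=\gamma_p$. By Lemma \ref{deep} the critical roots in $\Inv(s_a)$ are exactly the critical roots with gradient $\wt\alpha_j$. Any such root $b\neq a$ has $\Re b(\gamma)\neq0$, so $P_b\sim\wt c_b$. Hence $u_a\sim\vartheta_j$.

If $s_a\gamma\equiv\gamma$, then $(S_j-1)u_ae_p=U_a\in\HH_{\gamma,\gamma}$. Otherwise the two components $S_{s_a}u_a$ and $-u_a$ of $U_a$ lie in $\HH_\gamma$ separately, and $S_ju_ae_p=S_{\tau(\lambda)}S_{s_a}u_a$. In both cases $(S_j-1)u_ae_p$ lies in $\HH_{\mathfrak o}$ and acts as $JU_a$. Thus $\Ho\subseteq\HH_{\mathfrak o}$.

By Lemma \ref{local}, $\HH_{\mathfrak o}e_p$ has an $\OO_p$-basis indexed by $W_0$. By \eqref{triangular} and Lemma \ref{deep}, its determinant with respect to $\{S_\sigma e_p\}$ is
\[
\prod_{\sigma\in W_0}\ \prod_{\wt\alpha\in\Inv(\sigma)}\vartheta_{\wt\alpha}
\]
up to a unit. Now take one reduced expression $s_{j_1}\cdots s_{j_r}$ for each $\sigma$, and form the elements $(S_{j_1}-1)\vartheta_{j_1}\cdots(S_{j_r}-1)\vartheta_{j_r}e_p$ of $\Ho e_p$. They are triangular for the Bruhat order of $W_0$ and have the same determinant up to a unit. So they also form a basis of $\HH_{\mathfrak o}e_p$.
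\end{proof}

\subsection{Quantum affine KZ equations}
Let $\mathcal M$ be the field of meromorphic functions of $z\in E_\C$, and $F$ its subfield of $\wt\Lambda$-periodic functions. For an $\HH$-module $M$, the space $\C(X)\otimes_{\C[X]}M$ is a $\DD$-module. So $W$ acts on $\mathcal M\otimes_{\C[X]}M$, by an action $\nabla$ that is natural in $M$. We write $\Sol(M)$ for the space of $\nabla(\tau(\wt\Lambda))$-invariants, and $M|_z$ for the fibre of the $\C[X]$-module $M$ at $z$. A point $z$ is called generic if it avoids a suitable countable union of hypersurfaces.

For $M=\wh V$ we get the action $(\nabla(w)f)(z)=C_w(z)f(w^{-1}z)$ on meromorphic $V$-valued functions, where $C_w$ is $w$ written as an element of $\DD=\C(X)\otimes H$. For $w=s_j$ this is \eqref{nabla}. Thus $\Sol(\wh V)$ is the solution space of the \emph{quantum affine KZ equations}
\[
C_{\tau(\nu)}(z)f(z-\nu)=f(z)\qquad(\nu\in\wt\Lambda).
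\]

Each $C_w$ is a rational function of $X^{-\alpha_1},\ldots,X^{-\alpha_n}$ that is regular at the origin. Let $C_w^\infty\in H$ be its value there. Then (cf.\ \cite{vM,S2})
\begin{equation}\label{limit}
C^\infty_{w_0}\in\C^\times T_{w_0},\qquad C^\infty_{\tau(\nu)}=q^{-(\rho,\nu)}T_{w_0}Y^{w_0\nu}T_{w_0}^{-1}.
\end{equation}
Indeed, along a reduced expression of $w_0$, or of $\tau(\nu)$ with $\nu$ antidominant, each factor $C_{s_j}$ tends to $k_j^{-1}T_j$. For such $\nu$ we have $T_{\tau(\nu)}T_{w_0}=T_{w_0}Y^{w_0\nu}$. Finally, $\nu\mapsto C^\infty_{\tau(\nu)}$ is multiplicative.

\subsection{Power series solutions}
Put
\[
\WW(z,\gamma)=q^{(\wt\rho+w_0z,\rho-\gamma)},\qquad\mathfrak c(\gamma)=\prod_{\alpha\in R_0^+}\prod_{r\geq1}\wt c_{(-\wt\alpha)^{(r)}}(\gamma)^{-1}.
\]
The function $\mathfrak c$ is a unit at deep points.

\begin{defi}\label{pss}
A function $f\in\Sol(\wh V)$ is a \emph{power series solution with exponent $\gamma$} if, when all $\Re(\alpha_i,z)$ are sufficiently negative, $f/\WW(z,\gamma)$ is a finite sum of products of a polynomial in $z$, an exponential $q^{(\lambda,z)}$ with $\lambda\in\Lambda$, and a convergent $V$-valued power series in the $q^{-(\alpha_i,z)}$. It then has a unique expansion
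\[
f(z)=\WW(z,\gamma)\sum_{\lambda\in\Lambda}\psi_\lambda(z)q^{(\lambda,z)}
\]
with polynomials $\psi_\lambda$. It is \emph{pure} if these are constant. The space of power series solutions with exponent $\gamma$ is denoted by $\Sol^\gamma(V)$.
\end{defi}

We start from the series of \cite{vMS,vM,S2}. We include the short proofs of the next three lemmas, because we need complex $\kappa$.

\begin{lem}\label{series}
For deep $\gamma$ the quantum affine KZ equations of $V(\gamma)$ have a unique solution of the form
\[
\Phi(z,\gamma)=\WW(z,\gamma)\,\mathfrak c(\gamma)\sum_{\beta\in Q_+}\Gamma_\beta(\gamma)q^{-(\beta,z)},\qquad\Gamma_0=T_{w_0}.
\]
It is meromorphic in $(z,\gamma,\kappa)$, and holomorphic in $\gamma$ for generic $z$.
\end{lem}
\begin{proof}
Fix $\nu\in\wt\Lambda$ with all $(\nu,\alpha_i)>0$, and expand
\[
q^{(\rho,\nu)+(w_0\nu,\gamma)}C_{\tau(\nu)}(z)=\sum_{\beta\in Q_+}A_\beta q^{-(\beta,z)}
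\]
on $V(\gamma)$. The equation for $\tau(\nu)$ becomes
\[
(1-q^{(\beta,\nu)}A_0)\Gamma_\beta=\sum_{\beta'<\beta}q^{(\beta',\nu)}A_{\beta-\beta'}\Gamma_{\beta'}.
\]
By \eqref{limit}, $A_0$ fixes $T_{w_0}$, and its eigenvalues $q^{(w_0\nu,\gamma-\sigma\gamma)}$ ($\sigma\in W_0$) have modulus at most one. So the matrices $1-q^{(\beta,\nu)}A_0$ with $\beta\neq0$ are invertible. Their inverses have a common bound $K$, locally uniformly in $(\gamma,\kappa)$. The series is therefore majorised by a multiple of $(1-K\sum_{\beta\neq0}\|A_\beta\|\,|q^{-(\beta,z)}|)^{-1}$, and it converges deep in the chamber. The equation continues it meromorphically to all $z$. For any $\nu'\in\wt\Lambda$, $\nabla(\tau(\nu'))\Phi$ has the same form and solves the same equation, so it equals $\Phi$.
\end{proof}

For deep $\gamma$ and generic $z$, the germ of $\Phi(z,\cdot)$ at $\gamma$ is an element $\Phi^\gamma(z)$ of $H_0\otimes\OO_\gamma=\HH_\gamma|_z$. For $m\in M_\gamma$ the map $\HH_\gamma\to M$, $h\mapsto hm$ is $\HH$-linear. So we obtain a natural linear map
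\[
\Phi^\gamma:M_\gamma\longrightarrow\Sol(M).
\]
Concretely, if $\Phi=\sum_{\sigma\in W_0}T_\sigma\phi_\sigma(z,\gamma)$, then $(\Phi^\gamma m)(z)$ is the image of $\sum_\sigma T_\sigma\phi_\sigma(z,\cdot)m$ in $M|_z$. On $M_\gamma$ the germ $\WW(z,\cdot)/\WW(z,\gamma)$ acts by a unipotent operator that is polynomial in $z$. Hence $\Phi^\gamma$ maps $\wh V_\gamma$ into $\Sol^\gamma(V)$. Note also that
\begin{equation}\label{Lshift}
\Phi^{\gamma+\ell}=q^{-(\wt\rho+w_0z,\ell)}\Phi^\gamma\qquad(\ell\in L),
\end{equation}
and that this factor lies in $F$.

The next lemma produces a solution with any prescribed leading term, whatever the resonances.

\begin{lem}\label{leading}
Let $\gamma\in E_\C$ and $v\in V_\gamma$. Let $\lambda\in\Lambda$ be antidominant with $\gamma+\lambda$ deep, and let $m_v$ be the component of $X^\lambda v$ in $\wh V_{\gamma+\lambda}$. Then
\[
\Phi^{\gamma+\lambda}m_v=T_{w_0}\WW(z,\cdot)\,\mathfrak c_\lambda v+\WW(z,\gamma)\sum_{0\neq\beta\in Q_+}\psi_{-\beta}(z)q^{-(\beta,z)},
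\]
where $\mathfrak c_\lambda=q^{-(\wt\rho,\lambda)}\mathfrak c(\cdot+\lambda)$ is a unit at $\gamma$.
\end{lem}
\begin{proof}
Put $\lambda_+=w_0\lambda$. Let $N\subset\wh V$ be the span of the $X^{\lambda'}V$ with $\lambda'\in\lambda+\Z R_0$ in the convex hull of $W_0\lambda$. All these $\lambda'$ lie in $\lambda_+-Q_+$. The space $N$ is $H$-stable, by the relation
\[
T_jf-(s_jf)T_j=(k_j-k_j^{-1}c_j)(f-s_jf)\qquad(f\in\C[X]).
\]
Let $\tp(\cdot)\in V$ denote the coefficient of $X^{\lambda_+}$, after expansion in powers of the $X^{-\alpha_i}$.

For $m\in N$ and $w\in W$ we can compute $wm$ in two ways. We can let the $H$-factors of $C_w\in\C(X)\otimes H$ act on $m$. They preserve $N$, so $\tp(wm)=\tp(C_w^\infty m)$. We can also use $w(X^{\lambda'}v')=(wX^{\lambda'})C_wv'$ for $v'\in V$. For $w=\tau(\nu)$, and for $w=w_0$ with $m=X^\lambda v$, the comparison gives
\[
\tp(C^\infty_{\tau(\nu)}m)=q^{-(\nu,\lambda_+)}C^\infty_{\tau(\nu)}\tp(m),\qquad\tp(T_{w_0}X^\lambda v)=T_{w_0}v.
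\]
By \eqref{limit}, the map $\phi=T_{w_0}^{-1}\circ\tp\circ T_{w_0}:N\to V$ therefore satisfies
\[
\phi(X^\lambda v)=v,\qquad\phi(fm)=f(\cdot+\lambda)\phi(m)\quad(f\in\C[Y]).
\]
Hence $\phi(m_v)=v$, and the second formula holds for $m=m_v$ and all germs $f\in\OO_{\gamma+\lambda}$.

The solution $\Phi^{\gamma+\lambda}m_v$ is $\sum_\beta X^{-\beta}\Gamma_\beta\,\mathfrak c\,\WW(z,\cdot)m_v$ with $X$ evaluated at $z$. The vectors $\Gamma_\beta\,\mathfrak c\,\WW(z,\cdot)m_v$ lie in $N$. So only powers of $X$ in $\lambda_+-Q_+$ occur, and the highest one contributes
\[
q^{(\lambda_+,z)}T_{w_0}\,\mathfrak c(\cdot+\lambda)\WW(z,\cdot+\lambda)v=T_{w_0}\WW(z,\cdot)\,\mathfrak c_\lambda v.\qedhere
\]
\end{proof}

The fibre $\HH|_z=H_0\otimes\C[Y]$ is a right $\HH$-module. Hence $\wt\DD$ acts from the right on $H_0$-valued meromorphic functions of $(z,\gamma)$, and this action commutes with $\nabla$. The function $\Phi S_w$ near $\gamma$ depends on $\Phi$ near $w\gamma$.

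\begin{lem}\label{translation}
The function $\Phi$ extends meromorphically to all $(z,\gamma,\kappa)$, and $\Phi S_{\tau(\lambda)}=\Phi$ for all $\lambda\in\Lambda$.
\end{lem}
\begin{proof}
Let $\lambda$ be antidominant. Then $\Inv(\tau(\lambda))$ consists of the $(-\wt\alpha)^{(r)}$ with $\alpha>0$ and $1\leq r\leq-(\lambda,\alpha^\vee)$. It follows that $\mathfrak c_\lambda=d_{\tau(\lambda)}\mathfrak c$.

Take a deep $\gamma$ whose image in $E_\C/L$ has trivial stabiliser in $\wt W$. Apply Lemma \ref{leading} to the generator $v$ of $V(\gamma)$. Since $X^\lambda=\wt T_{\tau(\lambda)}$, \eqref{triangular} gives $m_v=S_{\tau(\lambda)}d_{\tau(\lambda)}v$, which is an eigenvector. So $(\Phi S_{\tau(\lambda)})(z,\gamma)$ is a solution of the form described in Lemma \ref{series}, and it equals $\Phi(z,\gamma)$. This identity extends $\Phi$ to all $\gamma$, because the matrix of $S_{\tau(\lambda)}$ is rational in $X$, $Y$ and the $q^{\kappa}$. The antidominant elements generate $\Lambda$.
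\end{proof}

\begin{thm}\label{basis}
Let $\kappa$ be any complex multiplicity function.
\begin{enumerate}
\item For every $M\in\mathcal C$ the maps $\Phi^{\gamma_p}$ define an isomorphism
\[
\Phi:\mathcal M\otimes\K(M)\longrightarrow\mathcal M\otimes_{\C[X]}M.
\]
In particular $\Sol(M)\simeq F\otimes\K(M)$, and $\dim\K(M)$ is the rank of $M$ over $\C[X]$.
\item For every finite dimensional $H$-module $V$ and every deep $\gamma$, the map $\Phi^\gamma:\wh V_\gamma\to\Sol^\gamma(V)$ is bijective. Both spaces have dimension $\sum_{\lambda\in\Lambda}\dim V_{\gamma+\lambda}$.
\item For $0\neq m\in\wh V_\gamma$, the solution $\Phi^\gamma m$ is pure if and only if $m$ is an eigenvector of $\C[Y]$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By Lemmas \ref{deep} and \ref{translation} and by \eqref{Lshift}, the image contains $\Phi^\gamma M_\gamma$ for every deep $\gamma$.

Let $M=\wh V$, and apply Lemma \ref{leading} to a basis of $V$ consisting of generalised weight vectors. Divide each solution by its plane wave $\WW(z,\gamma)$. The leading terms then have a nonzero constant determinant, since $\WW(z,\cdot)/\WW(z,\gamma)$ is unipotent. The other terms decay exponentially along a ray into the negative chamber. So these solutions span $\mathcal M\otimes V$, and the map is surjective.

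For $M=\Delta(\C_\gamma)$ both sides have dimension $\#W_0$, by \eqref{count}. Hence the map is bijective for these modules, for all $\gamma\in E_\C$. Both sides are exact functors of $M$, and $\Delta$ is exact. So the map is bijective for every $\Delta(N)$. Finally, every $M\in\mathcal C$ has a presentation $\Delta(N_1)\to\Delta(N_0)\to M\to0$.

(2) The map is injective by (1). By Lemma \ref{translation} we may move $\gamma$ so deep that all $\lambda$ with $V_{\gamma-\lambda}\neq0$ are antidominant. Let $v$ run through bases of these spaces $V_{\gamma-\lambda}$. The solutions $\Phi^\gamma m_v$ are linearly independent, as in (1). So $\dim\wh V_\gamma\geq\sum_\lambda\dim V_{\gamma+\lambda}$.

Conversely, order $\Lambda$ by an injective homomorphism to $\mathbb R$ that is positive on $Q_+\setminus\{0\}$. Let $0\neq f\in\Sol^\gamma(V)$, and let $\lambda$ be maximal with $\psi_\lambda\neq0$. Put $\gamma'=\gamma-w_0\lambda$ and $\psi=T_{w_0}^{-1}\psi_\lambda$. By \eqref{limit}, the highest terms of the equations give
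\[
q^{(w_0\nu,\gamma')}Y^{w_0\nu}\psi(z-\nu)=\psi(z)\qquad(\nu\in\wt\Lambda).
\]
Translations act unipotently on polynomials, so $\psi(0)\in V_{\gamma'}$. Moreover $\psi(0)$ determines $\psi$ on $\wt\Lambda$, hence everywhere. Filtering $\Sol^\gamma(V)$ by the highest term, we get $\dim\Sol^\gamma(V)\leq\sum_\lambda\dim V_{\gamma+\lambda}$.

(3) An eigenvector clearly gives a pure solution. Let $\ell'\in E_\C$ satisfy $q^{(\lambda,\ell')}=1$ for all $\lambda\in\Lambda$. The shift $z\mapsto z+\ell'$ turns $\Phi^\gamma m$ into $\Phi^\gamma(q^{(w_0\ell',\rho-\cdot)}m)$, and it multiplies a pure solution by $q^{(w_0\ell',\rho-\gamma)}$. So if $\Phi^\gamma m$ is pure, then $m$ is killed by all germs $q^{(w_0\ell',\gamma-\cdot)}-1$. These generate $\mathfrak m_\gamma$.
\end{proof}

The proof shows that the vectors $m_v$ form a basis of $\K(\wh V)$ once the $\gamma_p$ are deep enough. This basis is computed from $V$ by finite dimensional linear algebra.

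\subsection{The connection problem and its solution}
By Theorem \ref{basis} there are unique \emph{connection matrices} $\mathbb M_\sigma\in F\otimes\operatorname{End}(\K(M))$, for $\sigma\in W_0$, such that
\[
\nabla(\sigma)(\Phi m)=\Phi\,\mathbb M_\sigma(z)m\qquad(m\in\K(M)).
\]
They satisfy $\mathbb M_{\sigma\sigma'}(z)=\mathbb M_\sigma(z)\mathbb M_{\sigma'}(\sigma^{-1}z)$, so it suffices to compute the $\mathbb M_{s_i}$.

For $\alpha=\alpha_i$ put
\[
\mathfrak e(x,y)=q^{-\frac1{2\mu_\alpha}(\kappa_\alpha+\kappa_{2\alpha}-x)(\kappa_\alpha+\kappa_{\alpha^{(1)}}-y)}\,
\frac{\theta(\wt t_1q^y,\wt t_2q^y,\wt t_3q^y,t_4q^{y-x}/\wt t_1;q_\alpha^2)}{\theta(q^{2y},t_4q^{-x};q_\alpha^2)},
\]
and let $\wt{\mathfrak e}$ be the same function for the dual parameters. With $x=(\alpha_i,z)$ and $y=(\wt\alpha_{i^*},\gamma)$ define
\[
\nn_i^+=\frac{\mathfrak e(x,y)-\wt{\mathfrak e}(y,x)}{\wt{\mathfrak e}(y,-x)},\qquad\nn_i^-=\frac{\mathfrak e(x,-y)}{\wt{\mathfrak e}(y,-x)}.
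\]
Since $t_4/\wt t_1=\wt t_4/t_1$, the theta functions in $\nn_i^-$ that contain both variables cancel, and
\begin{equation}\label{decouple}
\nn_i^-=(\text{a nonzero meromorphic function of }x)\cdot q^{-(\kappa_\alpha+\kappa_{2\alpha})y/\mu_\alpha}\,\vartheta_{i^*}(\gamma).
\end{equation}

\begin{thm}[Stokman {\cite[Thm.~1.6]{S2}}]\label{stokman}
For real $\kappa$ we have, as meromorphic functions of $(z,\gamma)$,
\begin{equation}\label{generic}
\nabla(s_i)\Phi=\Phi\,\nn_i^++\Phi S_{s_{i^*}}\nn_i^-.
\end{equation}
\end{thm}

This vector valued form is the first formula in the proof of \cite[Thm.~3.15]{St}. Our $\Phi$ is the function of \cite[Thm.~3.10]{St}, by uniqueness, and the normalised intertwiner $A_{s_j}$ used there is right multiplication by $S_{s_j}$. By Lemma \ref{translation} both sides of \eqref{generic} are meromorphic in $\kappa$, and for no fixed $\kappa$ does a denominator vanish identically in $(z,\gamma)$. So \eqref{generic} holds for all complex $\kappa$.

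The individual terms of \eqref{generic} cannot in general be applied to a module. The following theorem is our main result.

\begin{thm}\label{connection}
Let $\kappa$ be any complex multiplicity function. Let $M\in\mathcal C$, for instance $M=\wh V$ with $V$ any finite dimensional $H$-module. Fix $p\in\mathcal A$ and $1\leq i\leq n$, and put $j=i^*$ and $a=a(p,j)$. Write $s_j\gamma_p=\gamma_{s_jp}+\lambda+\ell$ with $\lambda\in\Lambda$ and $\ell\in L$, and put $\chi(z)=q^{-(\wt\rho+w_0z,\ell)}$.
\begin{enumerate}
\item For generic $z$ the functions
\[
f=\nn_i^++\chi\nn_i^-,\qquad g=\chi\nn_i^-/u_a
\]
of $\gamma$ are holomorphic at $\gamma_p$, and $g$ is a unit there.
\item For $m\in M_{\gamma_p}$,
\begin{equation}\label{main}
\mathbb M_{s_i}(z)m=f(z,\cdot)m+JU_a\,g(z,\cdot)m.
\end{equation}
That is, $\mathbb M_{s_i}(z)e_p$ is the action of $(\nn_i^++\chi S_j\nn_i^-)e_p\in\Ho$.
\item For any one generic $z$, these elements and the rings $\OO_p$ generate $\Ho$.
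\end{enumerate}
\end{thm}
\begin{proof}
The germ $g$ is a unit by \eqref{decouple} and Proposition \ref{truncation}. Hence $h=(S_j-1)u_ag\,e_p$ lies in $\Ho$.

The element of $\wt W$ that corresponds to $S_je_p$ is $w=\tau(-\lambda)s_j$, and $w\gamma_p=\gamma_{s_jp}+\ell$. By Lemma \ref{translation} and \eqref{Lshift}, the germ of $\Phi S_{s_j}=\Phi S_w$ at $\gamma_p$ is $\chi\Phi^{\gamma_{s_jp}}S_w$. So the germ of \eqref{generic} at $\gamma_p$ reads
\begin{equation}\label{germ}
\nabla(s_i)\Phi^{\gamma_p}=\Phi^{\gamma_p}f+\sum_{p'\in\mathfrak o}\Phi^{\gamma_{p'}}e_{p'}h.
\end{equation}
The left hand side is holomorphic at $\gamma_p$ for generic $z$. So is the sum on the right, because $e_{p'}h\in\HH_{\gamma_{p'},\gamma_p}$ by Proposition \ref{truncation}, and Lemma \ref{local}(2) applies. Thus $\Phi^{\gamma_p}f$ is holomorphic. Since $\Phi(z,\gamma_p)\neq0$ for generic $z$, the germ $f$ is holomorphic. This proves (1).

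All terms of \eqref{germ} can now be applied to $m$. Lemma \ref{local}(2) gives $\nabla(s_i)(\Phi m)=\Phi(fm+hm)$, and $hm=JU_agm$ by Proposition \ref{truncation}. This proves (2). Part (3) follows because $f\in\OO_p$ and $u_ag\sim\vartheta_j$.
\end{proof}

\begin{rema}
Under the hypotheses of \cite[Thm.~3.15]{St} each $\vartheta_j$ is regular at all exponents. The two terms of $\nn_i^++\chi S_j\nn_i^-$ then act separately, and on eigenvectors they give the two-term connection formula found there.
\end{rema}

\begin{cor}\label{block}
In Theorem \ref{connection} suppose that $\vartheta_j$ has a pole at $\gamma_p$ and that $M_{\gamma_p}\neq0$. Then $s_jp=p$, and $\C[Y]$ does not act semisimply on $M_{\gamma_p}$. If $\dim M_{\gamma_p}=2$, then in a suitable basis of $M_{\gamma_p}$,
\[
\mathbb M_{s_i}(z)=\begin{pmatrix}f&-2\partial_yf\\ g_0&f-2\partial_yg_0\end{pmatrix}\Big|_{y=y_0},\qquad y_0=(\wt\alpha_j,\gamma_p),\quad g_0=(y-y_0)\chi\nn_i^-.
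\]
\end{cor}
\begin{proof}
Some $\wt c_b$ with gradient $\wt\alpha_j$ has a pole at $\gamma_p$. So $s_b\gamma_p\equiv\gamma_p$ by \eqref{divided}, and $s_jp=p$. Put $\eta=y-y_0$. The pole of $\vartheta_j$ is simple, so $\delta=(S_j-1)\eta^{-1}e_p\in\Ho$. Since $\eta\circ s_j=-\eta$, we have $\eta\delta+\delta\eta=-2e_p$ and $\delta^2=0$.

Choose $0\neq m_1\in M_{\gamma_p}$ with $\eta m_1=0$, and put $m_2=\delta m_1$. Then $\eta m_2=-2m_1\neq0$, so the action is not semisimple. The matrix is that of $f+\delta g_0$ in the basis $(m_1,m_2)$.
\end{proof}

\subsection{The inverse problem}
The quantum affine KZ system of $V$, together with its $W_0$-symmetry, is the $\DD$-module $\C(X)\otimes V$. A $\DD$-linear isomorphism between two such modules is a rational gauge transformation that intertwines the actions $\nabla$ of $W$. Let $\mathcal{KZ}$ be the category of all subquotients of these $\DD$-modules.

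\begin{thm}\label{RH}
For every complex multiplicity function, the functor
\[
\mathcal N\longmapsto\K(\mathcal N)=\bigoplus_{p\in\mathcal A}\mathcal N_{\gamma_p}
\]
is an equivalence from $\mathcal{KZ}$ to the category of finite dimensional $\mathcal H$-modules. It sends $\C(X)\otimes V$ to $\K(\wh V)$, and $\dim\K(\mathcal N)=\dim_{\C(X)}\mathcal N$. Every object of $\mathcal{KZ}$ is a quotient of some $\C(X)\otimes V$.
\end{thm}
\begin{proof}
By Theorem \ref{basis}(1), a module $M\in\mathcal C$ has $\K(M)=0$ if and only if it is a torsion $\C[X]$-module.

Call $M\subseteq\mathcal N$ a lattice if $M\in\mathcal C$ and $\C(X)M=\mathcal N$. The module $\wh V$ is a lattice in $\C(X)\otimes V$. Taking intersections and images, we see that every $\mathcal N\in\mathcal{KZ}$ has a lattice $M$. If $m\in\mathcal N_{\gamma_p}$, then $M+\HH m$ is again a lattice, and $(M+\HH m)/M$ is torsion. So $m\in M$, and $\K(\mathcal N)=\K(M)$. This proves the dimension formula. It also shows that $\K(\C(X)\otimes_{\C[X]}M)=\K(M)$ for every $M\in\mathcal C$.

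We construct an inverse. By Lemma \ref{local} and Proposition \ref{truncation}, $\mathbb B=\bigoplus_{p\in\mathfrak o}\HH_{\gamma_p}$ is an $(\HH,\Ho)$-bimodule. For a finite dimensional $\Ho$-module $N$ put $G(N)=\mathbb B\otimes_{\Ho}N$. This is a quotient of $\bigoplus_p\Delta(e_pN)$. Hence it lies in $\mathcal C$, and $\C(X)\otimes_{\C[X]}G(N)$ is a quotient of $\C(X)\otimes V$ with $V=\bigoplus_pH\otimes_{\C[Y]}e_pN$. By Lemma \ref{local}, for $p'\in\mathfrak o$,
\[
G(N)_{\gamma_{p'}}=\Bigl(\bigoplus_p\HH_{\gamma_{p'},\gamma_p}\Bigr)\otimes_{\Ho}N=e_{p'}\Ho\otimes_{\Ho}N=e_{p'}N,
\]
and the weight spaces over other orbits vanish. So $\K(G(N))\simeq N$ naturally. We extend $G$ additively to all finite dimensional $\mathcal H$-modules.

For $M\in\mathcal C$ the action defines a natural map $G(\K(M))\to M$, which becomes an isomorphism after applying $\K$. Its kernel and cokernel are therefore torsion, and it becomes an isomorphism after tensoring with $\C(X)$. Thus $N\mapsto\C(X)\otimes_{\C[X]}G(N)$ is a quasi-inverse of $\K$.
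\end{proof}

Together with Theorem \ref{connection}(3) this gives the following.

\begin{cor}\label{gauge}
Let $V$ and $V'$ be finite dimensional $H$-modules, and let $z$ be generic. Their quantum affine KZ systems are related by a $W$-equivariant rational gauge transformation if and only if there are $\C[Y]$-linear isomorphisms $\wh V_{\gamma_p}\to\wh{V'}_{\gamma_p}$ ($p\in\mathcal A$) that intertwine the matrices $\mathbb M_{s_1}(z),\ldots,\mathbb M_{s_n}(z)$. The $\DD$-submodules of $\C(X)\otimes V$ correspond bijectively to the $\mathcal H$-submodules of $\K(\wh V)$.
\end{cor}

\subsection{The link to the boundary qKZ equations}\label{link}
Take $R_0$ of type $B_n$ in $\mathbb R^n$ with its standard simple roots, $\mu_\alpha=|\alpha|^2/2$ and $\Lambda=\wt\Lambda=\Z^n$. Put
\[
(\kappa_{\alpha_n},\kappa_{2\alpha_n},\kappa_{\alpha_0},\kappa_{2\alpha_0},\kappa_{\alpha_1})=(\zeta,\upsilon,\zeta',\upsilon',\kappa).
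\]
Then $w_0=-1$, $i^*=i$ and $\mathcal A=(\C^\times/q^{\Z})^n$, so congruence means equality in $\mathcal A$. With $y=\gamma_j-\gamma_{j+1}$ for $j<n$, and $y=\gamma_n$ for $j=n$, we have
\begin{equation}\label{spintheta}
\vartheta_j=\frac{\theta(q^{2\kappa-y};q)}{\theta(q^{-y};q)}\quad(j<n),\qquad
\vartheta_n=\frac{\theta(\wt t_1q^{-y},\ldots,\wt t_4q^{-y};q)}{\theta(q^{-2y};q)}.
\end{equation}

The spin representation is the principal series module induced from the trivial character of the Hecke algebra of $S_n$, with weight $\gamma^{(1,\ldots,1)}$, see \cite[Prop.~3.5]{SV} and \cite[\S3.6]{St}. Its weights, with multiplicities, are the images of this weight under the minimal representatives of $W_0/S_n$. These images are the $\gamma^\epsilon$ of \eqref{spinweights}. At $\gamma^\epsilon$ the variable $y$ of \eqref{spintheta} takes the following values:
\begin{enumerate}
\item[(a)] $y=\epsilon_j(2\xi-2\kappa h_j)$ if $j<n$ and $\epsilon_j\neq\epsilon_{j+1}$;
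\item[(b)] $y=2\kappa$ if $j<n$ and $\epsilon_j=\epsilon_{j+1}$;
\item[(c)] $y=\epsilon_n(\xi-\kappa h_n)$ if $j=n$.
\end{enumerate}
In cases (a) and (c) we have $s_j\gamma^\epsilon=\gamma^{s_j\epsilon}$.

\begin{proof}[Proof of Theorem \ref{spinbasis}]
Part (1) is a special case of Theorem \ref{basis}.

If $\epsilon$ and $\epsilon'$ first differ at position $j$, then $\gamma_j^\epsilon-\gamma_j^{\epsilon'}=\pm(2\xi-2\kappa h_j)$. So under \eqref{NR} the $\gamma^\epsilon$ are pairwise incongruent. The nonzero spaces $\wh V_{\gamma_p}$ are then one dimensional, and all power series solutions are pure.

Suppose that \eqref{NR} fails for some $h$. Put $j=|h|+1$. Choose $\epsilon$ with $h_j=h$, and with $\epsilon_j\neq\epsilon_{j+1}$ if $j<n$. By (a), (c) and the hypotheses on $\kappa$ and the $\wt t_k$, the function $\vartheta_j$ has a pole at $\gamma^\epsilon$. Corollary \ref{block} and Theorem \ref{basis}(3) give a solution that is not pure.
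\end{proof}

\begin{proof}[Proof of Proposition \ref{spinblock}]
For $i<n$ the functions $\nn_i^\pm$ reduce to \eqref{bulk}, by \cite[Prop.~1.7]{S2}. They are one-periodic in $y$. Choose $\gamma_p\in\gamma+\Z^n$. Then $\ell=0$ and $y_0\in\Z$, and Corollary \ref{block} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spinirr}]
By Corollary \ref{gauge} we must decide when $N=\K(\wh V)$ is simple. It is the direct sum of lines $N_\epsilon$, which lie over distinct points of $\mathcal A$. By (a)--(c) every $\vartheta_j$ is regular at these points. So the submodules are the sums of lines that are stable under the operators $\iota_j=S_j\vartheta_j$.

In case (b), $\iota_jN_\epsilon=0$ because $\vartheta_j$ vanishes at $y=2\kappa$ and $s_j\gamma^\epsilon$ is congruent to no $\gamma^{\epsilon'}$. To see the latter, note that such an $\epsilon'$ would agree with $\epsilon$ before position $j$, by \eqref{NR}. The $j$th coordinates would then give $q^{2\kappa}\in q^{\Z}$ or $q^{2\xi-2\kappa(h_j+\epsilon_j)}\in q^{\Z}$, and both are excluded.

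In cases (a) and (c), $\iota_j$ maps $N_\epsilon$ to $N_{s_j\epsilon}$, and $\iota_j^2$ acts on $N_\epsilon$ by a nonzero multiple of $\vartheta_j(y)\vartheta_j(-y)$. In case (a) this scalar vanishes only if $q^{2\xi-2\kappa(h_j\pm1)}\in q^{\Z}$, which \eqref{NR} excludes. So every submodule is a sum of sectors, where the sector $r$ is the sum of the $N_\epsilon$ with $\epsilon_1+\cdots+\epsilon_n=r$.

The operator $\iota_n$ links the sectors $h+1$ and $h-1$, where $h=h_n\in\{1-n,3-n,\ldots,n-1\}$. By (c) and \eqref{spintheta}, the scalar $\iota_n^2$ vanishes exactly when $q^{\pm(\xi-\kappa h)}\in\wt t_kq^{\Z}$ for some $k$ and some sign. If this never happens, then $N$ is simple.

Suppose that it happens for some $h$. Fix $(\epsilon_1,\ldots,\epsilon_{n-1})$ with sum $h$. Then $\iota_n$ vanishes on $N_\epsilon$ for one of the two values of $\epsilon_n$. The $\iota_j$ with $j\leq n-2$ commute with $\iota_n$ up to units, and they connect all sign sequences of length $n-1$ with sum $h$ by isomorphisms. So $\iota_n$ vanishes for this value of $\epsilon_n$ and all these sequences. Hence the sectors $r\geq h+1$, or the sectors $r\leq h-1$, form a proper nonzero submodule.
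\end{proof}

\begin{rema}\label{quotientsneeded}
Not every object of $\mathcal{KZ}$ is itself a quantum affine KZ system. Take $q^{\xi-(n-1)\kappa}=\wt t_3$, with the other parameters generic. The last proof shows that the line $N_{(1,\ldots,1)}$ is a subquotient of $N$. It gives an object of $\mathcal{KZ}$ of rank one whose exponent satisfies $q^{\gamma_n}\in\wt t_3q^{\Z}$. On a one dimensional $H$-module, however, $Y^{\alpha_n}$ acts as $T_0T_n$, so that $q^{\gamma_n}\in\{\wt t_1^{\pm1},\wt t_2^{\pm1}\}$.
\end{rema}

\end{document}
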